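\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}

\title{How Rare Is Non-Identification of Beliefs in Populations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each event in a given family, an analyst sees the distribution of posteriors in a population of Bayesian agents, but cannot link reports across events. Chambers, Masatlioglu and Mu\~niz-Langle showed that the distribution of priors is generically identified exactly when the events induce a nonseparable graph. We determine the dimension of the non-identified set for every family of events and every population size. The answer depends on two integers: the size $\tau$ of the smallest set of states contained in no event, and an index $\kappa$ that extends vertex connectivity. Every $n$-agent population is identified if and only if $n<2^{\tau-1}$ when $\kappa\ge1$, and if and only if $n<2^{\tau-1}-1$ when $\kappa=0$. For all larger $n$, the non-identified set has codimension exactly $(2^{\tau-1}-2)(m-1)+\kappa-1$, where $m$ is the number of states. The one exception is $(\tau,\kappa)=(3,0)$, where the codimension is smaller by one.

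\noindent(JEL: C18, D01, D83)
\end{abstract}

\section{Introduction}

Surveys are a main source of evidence on what people expect and how much they disagree \citep{manski2004}. A survey rarely asks for a complete probability distribution. It asks several smaller questions, and its results are often released one question at a time. Someone who wants to recover the distribution of beliefs must then work without knowing which answers came from the same person.

\citet{cmm2026}, henceforth CMM, formalize this problem. Each agent has a prior on a finite state space. For each event in a family $\Sigma$, the analyst learns how the Bayesian updates on that event are distributed in the population. Join two states when some event contains both. The main theorem of CMM says that, among populations of $n\ge2$ agents, identification is generic if this graph is nonseparable, and non-identification is generic if it is separable. They also show that some population escapes identification unless the whole state space is one of the events.

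That theorem puts all nonseparable designs in one category. A cycle of binary questions receives the same guarantee as the family of all proper subsets of the state space, although the second is far more informative. The difference matters once reports are rounded or noisy, because a population that is merely close to an exceptional one can then be confused with a distant one. This paper asks how large the exceptional set is, and when it is empty.

Two integers answer both questions. The first, $\tau$, is the size of the smallest set of states that lies in no event. The second, $\kappa$, is the least number of states that must be discarded before the rest can be divided into $\tau$ nonempty blocks with no event meeting every block. If the graph is not complete, then $\tau=2$ and $\kappa$ is its vertex connectivity.

Our first result finds the exact population size at which identification can first fail. It is $2^{\tau-1}$ if $\kappa\geq1$ and $2^{\tau-1}-1$ if $\kappa=0$. For instance, the events of size $k$ identify \emph{every} population with at most $2^k-2$ distinct priors, however many states there are.

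Our main result treats all larger populations. In log-odds coordinates, the closure of the non-identified set is a finite union of linear subspaces. With $m$ states its codimension is
\[
(2^{\tau-1}-2)(m-1)+\kappa-1,
\]
less one if $(\tau,\kappa)=(3,0)$. The number of agents does not enter. The formula gives zero exactly for separable graphs, which recovers the theorem of CMM. It gives $\kappa-1$ for every graph that is not complete. For complete graphs it distinguishes families of events that the graph cannot tell apart.

We then let the analyst use the population size. This changes the answer in one boundary case only. We also show that the codimension is the exponent governing how often small reporting errors make recovery unreliable.

The examples that attain our bounds adapt constructions of CMM and of discrete tomography. The main work is the converse: no other ambiguity, involving any number of agents, is more common than these. We prove it by counting rational linear relations among log-odds while deleting one state at a time. Section~\ref{sec:conclusion} discusses related literature.

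\section{The model}\label{sec:model}

There is a set $X$ of $m\ge3$ states and a family $\Sigma$ of nonempty subsets of $X$, called \emph{events}. Write $x\sim y$ if some event contains both $x$ and $y$. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$.

Let $\Delta_{++}(X)$ be the set of beliefs with full support. As in CMM, $\Delta^S(\Delta_{++}(X))$ is the set of finitely supported distributions of beliefs, and $\Delta^n(\Delta_{++}(X))$ consists of those whose masses are multiples of $1/n$. The \emph{data} of a distribution $\pi$ are the laws under $\pi$ of the updates $p(\cdot|E)$, one law for each $E\in\Sigma$. We call $\pi$ \emph{identified} if no other member of $\Delta^S(\Delta_{++}(X))$ has the same data. Nothing is identified if $(X,\sim)$ is disconnected, and everything is if $X\in\Sigma$. We exclude these two cases.

\medskip\noindent\textbf{Assumption:} $(X,\sim)$ is connected and $X\notin\Sigma$.\medskip

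Let $\tau$ be the least cardinality of a set of states contained in no event, so $2\le\tau\le m$. A \emph{split} is a list of $\tau$ disjoint nonempty sets $B_1,\dots,B_\tau\subseteq X$, its \emph{blocks}, such that no event meets all of them. Splits exist: take the singletons of a $\tau$-set contained in no event. Define
\[
\kappa=\min\bigl\{\,|X\setminus(B_1\cup\dots\cup B_\tau)|:\ B_1,\dots,B_\tau\text{ is a split}\,\bigr\}.
\]

\begin{example}
Suppose the graph is not complete. Then $\tau=2$, and a split is a pair of blocks with no edge between them. So $\kappa\ge1$ is the vertex connectivity, and the graph is separable exactly when $\kappa=1$. If instead $\Sigma$ consists of all sets of size $k$, with $2\le k<m$, then $\tau=k+1$. Any partition into $k+1$ blocks is a split, so $\kappa=0$.
\end{example}

We work with log-odds. For nonempty $A\subseteq X$ let $V_A=\R^A/\R\one$, and put $V=V_X$. The map $p\mapsto\log p$ identifies $\Delta_{++}(X)$ with $V$. The point $u$ corresponding to $p$ has log-odds $u_{xy}=u(x)-u(y)=\log(p(x)/p(y))$. Updating on $A$ becomes the restriction $u\mapsto u|A\in V_A$. Two points \emph{agree on $A$} if their restrictions coincide. If they agree on two intersecting sets, they agree on the union. \emph{Anchoring at $y$} means using $(u_{xy})_{x\ne y}$ as coordinates on $V$.

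For a finitely supported signed measure $\nu$ on $V$, let $\nu_A$ be its image in $V_A$. Call $A$ \emph{null} if $\nu_A=0$. Support points are \emph{positive} or \emph{negative} according to their mass. Let $P(\nu)$ be the set of negative points and $r(\nu)=|P(\nu)|$. A \emph{switch} is a nonzero such measure of total mass zero; the empty set counts as null for it. We use the following facts freely.
\begin{enumerate}
\item[(N1)] Subsets of null sets are null.
\item[(N2)] On a null set, each support point agrees with a support point of the opposite sign.
\item[(N3)] Each point of $P(\nu_A)$ is the restriction of a point of $P(\nu)$.
\item[(N4)] If $F\neq\varnothing$ is null and no two negative points agree on $F$, then the union of all null sets containing $F$ is null.
\end{enumerate}
Only (N4) needs an argument. A fiber of $u\mapsto u|F$ that meets the support has mass zero and contains exactly one negative point. By (N2), each positive point of the fiber agrees with that point on every null set containing $F$, and hence on their union.

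The \emph{order} of a switch is the least size $t\ge2$ of a non-null set. Define $\kappa(\nu)$ as we defined $\kappa$, with null sets in place of events and $t$ in place of $\tau$. If $\nu_{X-y}$ also has order $t$, its splits are splits for $\nu$, so
\begin{equation}\label{eq:kappa}
\kappa(\nu_{X-y})\ge\kappa(\nu)-1 .
\end{equation}

\begin{proposition}\label{prop:switch}
A distribution $\pi$ is not identified if and only if there is a switch $\nu$ for which every event is null and $P(\nu)\subseteq\supp\pi$. Such a switch has order $t\ge\tau$, and if $t=\tau$ then $\kappa(\nu)\ge\kappa$.
\end{proposition}

\begin{proof}
If $\pi'\ne\pi$ has the same data as $\pi$, take $\nu=\pi'-\pi$. Conversely, $\pi+\varepsilon\nu$ is a distribution with the same data for small $\varepsilon>0$. Sets of fewer than $\tau$ states lie in events and so are null. If $t=\tau$, every split for $\nu$ is a split for $\Sigma$.
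\end{proof}

In particular, identification depends only on the support of $\pi$.

\section{Non-identification}\label{sec:threshold}

We start with the smallest populations that are not identified. The following example uses the construction in Theorem~1 of CMM.

\begin{example}\label{ex:seven}
Let $X=\{1,2,3,4\}$ and let $\Sigma$ consist of all triples. Seven agents hold the uniform belief and the six permutations of $\frac16(2,2,1,1)$. Remove mass $2\varepsilon$ from the uniform belief and $\varepsilon$ from each of the other six. Add mass $\varepsilon$ to each of the eight permutations of $\frac15(2,1,1,1)$ and $\frac17(2,2,2,1)$. The data do not change. By the next theorem, no such example exists with six priors.
\end{example}

Put $n_*=2^{\tau-1}-1$ if $\kappa=0$, and $n_*=2^{\tau-1}$ if $\kappa\ge1$.

\begin{theorem}\label{thm:threshold}
Every distribution with fewer than $n_*$ atoms is identified. For every $n\ge n_*$, some $n$-agent distribution is not identified.
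\end{theorem}

We first describe three switches for which all events are null. Fix a split $B_1,\dots,B_\tau$ that omits $\kappa$ states, and a point $w\in V$.

\medskip\noindent\textbf{The cube.} Take $a_j\in\R^X$ vanishing outside $B_j$, write $a_J=\sum_{j\in J}a_j$, and let
\[
\nu=\sum_{J\subseteq\{1,\dots,\tau\}}(-1)^{|J|+1}\,\delta_{w+a_J}.
\]
Each event misses some block $B_j$, and on that event the terms for $J\not\ni j$ and $J+j$ cancel. If the entries of the $a_j$ on their blocks are nonzero and have distinct absolute values, the $2^\tau$ points are distinct. Then $r(\nu)=2^{\tau-1}$.

\medskip\noindent\textbf{The folded cube} (for $\kappa=0$). In the same formula take $a_j=\alpha\one_{B_j}$ with $\alpha\ne0$. The points for $J=\varnothing$ and $J=\{1,\dots,\tau\}$ now coincide in $V$, and no others do. These two terms cancel if $\tau$ is odd, and they merge into a point of mass $-2$ if $\tau$ is even. In both cases $r(\nu)=2^{\tau-1}-1$.

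\medskip\noindent\textbf{The Pappus switch} (for $\tau=3$, $\kappa=0$). Take distinct reals $\beta_1,\beta_2,\beta_3$ with sum zero. For a permutation $\sigma$ of $\{1,2,3\}$, let $v^\sigma\in V$ be constant on each block, with log-odds $\beta_{\sigma(1)}$, $\beta_{\sigma(2)}$, $\beta_{\sigma(3)}$ for $B_1$ against $B_2$, $B_2$ against $B_3$, and $B_3$ against $B_1$. Let $\nu=-\sum_\sigma\operatorname{sgn}(\sigma)\delta_{w+v^\sigma}$. An event detects at most one of the three log-odds. Each of them takes every value $\beta_i$ once among the even permutations and once among the odd ones. So all events are null, and $r(\nu)=3$.

\medskip
With singleton blocks, the last two switches give the examples of CMM. The lower bound takes four lemmas. The bound in the first is due to \citet{kahle2010}; see also \citet{frankl1983}. A \emph{box} in $\R^I$ is a signed measure whose support is a product of two-point sets, with masses of equal absolute value that alternate in sign along the edges.

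\begin{lemma}\label{lem:box}
Let $k\ge0$, and let $\mu\ne0$ be a finitely supported signed measure on $\R^I$ whose marginals on at most $k$ coordinates vanish. Then $r(\mu)\ge2^k$. If equality holds, $k\ge1$ and $|I|=k+1$, then $\mu$ is a box.
\end{lemma}

\begin{proof}
For $k=0$ the hypothesis says that the total mass is zero, so some point is negative. Let $k\ge1$. The restriction of $\mu$ to a level set of a coordinate satisfies the hypothesis for $k-1$. If it is nonzero, it has at least $2^{k-1}$ negative points by induction. Some coordinate is not constant on the support, so $r(\mu)\ge2^k$. Under equality, each coordinate takes at most two values. If also $|I|=k+1$, every axis-parallel line has mass zero, which forces a box.
\end{proof}

Let $e_x\in V_A$ be the image of the $x$th unit vector. The fibers of restriction from $A$ to $A-x$ are the lines parallel to $e_x$. Suppose $|A|\ge2$, and that $S\subset V_A$ is a finite nonempty set such that every line parallel to some $e_x$ that meets $S$ does so at least twice. A point $v\in S$ is a \emph{corner of type} $\sigma\in\{\pm1\}^A$ if, for each $x$, all other points of $S$ on $v+\R e_x$ have the form $v-\lambda\sigma_xe_x$ with $\lambda>0$.

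A point has at most one type, and \emph{every nonconstant type occurs}. Indeed, for nonconstant $\sigma$ there is $\ell\in\R^A$ with sum zero and sign pattern $\sigma$. It defines a linear functional on $V_A$, and any maximizer over $S$ has type $\sigma$.

\begin{lemma}\label{lem:count}
Let $\nu$ be a switch of order $t$, let $T$ be a non-null $t$-set, and let $z\in T$. The points of $P(\nu)$ have at least $2^{t-1}-1$ distinct restrictions to $T-z$.
\end{lemma}

\begin{proof}
This is trivial for $t=2$, so let $t\ge3$. Put $S=\supp\nu_T$, and let $S'$ be its restriction to $T-z$. By (N2) and (N3), every point of $S'$ is the restriction of a point of $P(\nu)$. Since each $T-x$ is null, both $S$ and $S'$ have the property just described. So $S'$ contains $2^{t-1}-2$ corners of distinct nonconstant types.

Now let $v$ be a corner of $S$ whose type is $-1$ at $z$ and $+1$ elsewhere, and let $v'$ be its restriction to $T-z$. For every $x\in T-z$, the set $S'$ contains a point $v'-\lambda_xe_x$ with $\lambda_x>0$. So $v'$ has no type with a negative entry, and it is one more point of $S'$.
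\end{proof}

The next lemma is the familiar construction of a partition from a flag of flats in a matroid. A \emph{transversal} of a partition has exactly one element in each block.

\begin{lemma}\label{lem:flag}
Let $\cN$ be a family of subsets of a finite set $I$ that is closed under taking subsets and contains all sets of size less than $k$. Let $T\notin\cN$ have size $k$. Suppose that
\begin{enumerate}
\item[(a)] for each $k$-set $T'\notin\cN$ and each $x\in T'$, the union of the members of $\cN$ containing $T'-x$ is in $\cN$;
\item[(b)] for each $y\in I\setminus T$ there is $x\in T$ with $T-x+y\notin\cN$.
\end{enumerate}
Then $I$ has a partition into $k$ nonempty blocks with no transversal in $\cN$.
\end{lemma}

\begin{proof}
Write $T=\{x_1,\dots,x_k\}$, and let $H_j\in\cN$ be the union of the members containing $T-x_j$. Then $H_j$ is maximal in $\cN$, and $x_j\notin H_j$. By (b), no element lies in every $H_j$. Put $y$ in block $j$ for the largest $j$ with $y\notin H_j$. Block $j$ contains $x_j$.

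Choose $y_j$ in block $j$ for each $j$, and set $T_j=\{y_1,\dots,y_j,x_{j+1},\dots,x_k\}$. We have $T_0\notin\cN$. Suppose $T_{j-1}\notin\cN$ but $T_j\in\cN$. Both $T_j$ and $H_j$ contain $T_{j-1}-x_j$, so $T_j\cup H_j\in\cN$ by (a). Maximality gives $y_j\in H_j$, a contradiction. Hence $T_k\notin\cN$.
\end{proof}

\begin{lemma}\label{lem:minimal}
If $\nu$ has order $t$ and $r(\nu)=2^{t-1}-1$, then $\kappa(\nu)=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flag} to the null sets, with $k=t$. By Lemma~\ref{lem:count}, no two negative points agree on $T'-x$, so (a) follows from (N4). If (b) failed at $y$, then $\nu_{T+y}$, anchored at $y$, would be nonzero with vanishing marginals on $t-1$ coordinates. Lemma~\ref{lem:box} would give $r(\nu)\ge2^{t-1}$. So (b) holds. A set meeting all the resulting blocks contains a transversal, and is therefore not null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
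Suppose $\pi$ is not identified, and take $\nu$ as in Proposition~\ref{prop:switch}. If its order exceeds $\tau$, Lemma~\ref{lem:count} gives $r(\nu)\ge2^\tau-1\ge n_*$. If its order is $\tau$, then $r(\nu)\ge2^{\tau-1}-1$, and equality forces $\kappa\le\kappa(\nu)=0$ by Lemma~\ref{lem:minimal}. In each case $\pi$ has at least $n_*$ atoms.

Conversely, the cube or the folded cube has $n_*$ negative points. Place one agent at each of them, and place the other agents anywhere.
\end{proof}

\section{Identification on $\Delta^n(\Delta_{++}(X))$}\label{sec:main}

We now measure the set of failures. A \emph{profile} $\bu=(u^1,\dots,u^n)\in V^n$ gives the $n$-agent distribution $\psi(\bu)=\frac1n\sum_i\delta_{u^i}$. Let
\[
Z_n=\{\bu\in V^n:\psi(\bu)\text{ is not identified}\}.
\]
The ambient space $V^n$ has dimension $n(m-1)$. By Theorem~\ref{thm:threshold}, $Z_n$ is empty exactly when $n<n_*$.

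\begin{theorem}\label{thm:main}
Let $n\ge n_*$. The closure of $Z_n$ is a finite union of linear subspaces of $V^n$, and its codimension is exactly
\[
c=\begin{cases}
2m-4&\text{if }(\tau,\kappa)=(3,0),\\[2pt]
(2^{\tau-1}-2)(m-1)+\kappa-1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Events & $\tau$ & $\kappa$ & $n_*$ & $c$\\
\midrule
Any family with a separable graph & $2$ & $1$ & $2$ & $0$\\
Edges of a cycle, $m\ge4$ & $2$ & $2$ & $2$ & $1$\\
All pairs but one & $2$ & $m-2$ & $2$ & $m-3$\\
All pairs & $3$ & $0$ & $3$ & $2m-4$\\
All triples containing a fixed state, $m\ge4$ & $3$ & $1$ & $4$ & $2m-2$\\
All $k$-sets, $3\le k<m$ & $k+1$ & $0$ & $2^k-1$ & $(2^k-2)(m-1)-1$\\
\bottomrule
\end{tabular}
\caption{Thresholds and codimensions. The last three designs induce the same graph.}
\end{table}

We make three comments before the proof.
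\begin{itemize}
\item We have $c=0$ exactly when the graph is separable. In that case Lemma~\ref{lem:cells} below shows that $Z_n$ contains the complement of finitely many hyperplanes. In all other cases $Z_n$ lies in finitely many proper subspaces. The map $\psi$ carries open dense sets to open dense sets (CMM, Proposition~2), so their Theorem~2 follows.
\item The largest connectivity of a graph with $m$ vertices and $e\geq m$ edges is $\lfloor2e/m\rfloor$ \citep{harary1962}. So the best design with $e$ binary questions, $m\le e<\binom m2$, has $c=\lfloor2e/m\rfloor-1$. Asking the last remaining question raises $c$ from $m-3$ to $2m-4$.
\item By Proposition~\ref{prop:switch}, the theorem is unchanged if the $n$ priors carry arbitrary positive weights.
\end{itemize}

The proof turns dimension into a count of relations. For a list $\bu$ of $n$ points of $V_A$, let $\Lambda(\bu)\subset\R$ be the $\Q$-linear span of all their log-odds, and put
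\[
\rho(\bu)=n(|A|-1)-\dim_\Q\Lambda(\bu).
\]
This is the number of independent rational linear relations among the anchored coordinates of the list. It does not decrease when points are appended. For a switch, write $\rho(\nu)=\rho(P(\nu))$. When a list is restricted to fewer states, we keep repeated entries.

\begin{lemma}\label{lem:cells}
The set $Z_n$ is a finite union of cells, each obtained from a rational linear subspace $W\subseteq V^n$ by removing finitely many proper subspaces. Each cell contains a profile $\bu$ with $\rho(\bu)=\operatorname{codim}W$.
\end{lemma}

\begin{proof}
Fix a spanning tree of $(X,\sim)$. For a labeling $\lambda$ of its edges by agents, let $q^\lambda(\bu)\in V$ be the point whose log-odds on each tree edge are those of the agent labeling that edge. Each $u^i$ has this form. So does every atom of a distribution with the same data as $\psi(\bu)$.

Consider the finitely many rational linear forms $\bu\mapsto q^\lambda_{xy}(\bu)-q^{\lambda'}_{xy}(\bu)$. Define the cells of $V^n$ according to which of these forms vanish. If $\bu$ and $\bv$ lie in one cell, then $q^\lambda(\bu)\mapsto q^\lambda(\bv)$ is a well-defined bijection. It sends $u^i$ to $v^i$, and it preserves agreement on every set of states in both directions. Hence $\bu\in Z_n$ if and only if $\bv\in Z_n$.

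Finally, a point of $W$ outside its countably many proper rational subspaces belongs to the cell, and it satisfies only the rational relations that hold on all of $W$.
\end{proof}

So we need a lower bound on $\rho(\nu)$. Fix a switch $\nu$ and a state $y$. Link two support points if they agree on a null set containing $y$ and at least one other state. The connected components are the \emph{$y$-classes}, and $b(y)$ is their number. Every null set used in this definition is also null for the restriction of $\nu$ to each class.

If $\nu$ has order $t\ge3$, then Lemma~\ref{lem:box}, anchored at $y$, shows that
\begin{equation}\label{eq:class}
\text{each $y$-class has at least $2^{t-2}$ negative points.}
\end{equation}

\begin{lemma}\label{lem:delete}
Let $Y=X-y$ and $P=P(\nu)$. If the null pairs inside $Y$ form a connected graph on $Y$, then
\[
\rho(\nu)\ \ge\ \rho(P|Y)+r(\nu)-b(y)\ \ge\ \rho(\nu_Y)+r(\nu)-b(y).
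\]
\end{lemma}

\begin{proof}
Let $\Lambda'=\Lambda(P|Y)$. By (N2) and connectedness, $u_{xx'}\in\Lambda'$ for all $x,x'\in Y$ and all $u\in\supp\nu$. So the coset $u_{yx}+\Lambda'$ does not depend on $x\in Y$. Linked points have the same coset. Hence $\dim\Lambda(P)\le\dim\Lambda'+b(y)$, which is the first inequality. The second follows from (N3).
\end{proof}

The next two lemmas handle the situation in which no deletion yields enough relations.

\begin{lemma}\label{lem:blocks}
Let $t\ge3$. Let $\mu$ be a switch with $r(\mu)=2^{t-2}$ for which every set of at most $t-1$ states containing $y$ is null. Let $I$ be the set of $x$ such that $u_{xy}$ is not constant on $\supp\mu$. Then $I$ has a partition into $t-1$ nonempty blocks such that, for each transversal $F$, the measure $\mu_{F+y}$ anchored at $y$ is a box.
\end{lemma}

\begin{proof}
Let $\cN=\{F\subseteq I:\mu_{F+y}=0\}$. It contains all sets of size at most $t-2$, and it does not contain $I$. By Lemma~\ref{lem:box}, a minimal nonmember $F$ satisfies $2^{|F|-1}\le r(\mu)$, so it has size $t-1$. By the same lemma, every nonmember $F$ of size $t-1$ gives a box, and $P(\mu)$ maps bijectively onto its negative vertices.

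We apply Lemma~\ref{lem:flag} with $k=t-1$. The negative vertices of a box remain distinct when one coordinate is dropped, so (N4) gives (a). Suppose (b) fails for a nonmember $T$ and some $z\in I\setminus T$. The measure $\mu_{T+z+y}$ has $2^{t-2}$ negative points by (N3), and they are the restrictions of the points of $P(\mu)$. By (N2), $u_{zy}$ takes at least two values on them. On each level set of $u_{zy}$, the marginals on any $t-2$ of the coordinates in $T$ vanish. So each of two level sets has at least $2^{t-2}$ negative points, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\nu$ have order $t$, with $3\le t<m$ and $r(\nu)=2^{t-1}$. If $b(y)=2$ whenever $X-y$ is not null, then $\kappa(\nu)=0$.
\end{lemma}

\begin{proof}
Choose $y$ outside some non-null $t$-set. Let $\nu^1,\nu^2$ be the restrictions of $\nu$ to the two $y$-classes. By \eqref{eq:class}, both satisfy the hypotheses of Lemma~\ref{lem:blocks}. Let $B_1,\dots,B_{t-1}$ be the blocks for $\nu^1$. Let $B_t$ consist of the other states, including $y$. We will show that no null set meets all $t$ blocks.

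We repeatedly use the following observation. If $u_{zy}$ is constant on the support of a measure, then a null set containing one of $y,z$ stays null when the other is added. Fix $z\in B_t-y$, so that $u_{zy}$ is constant on $\supp\nu^1$.

\emph{Step 1: $u_{zy}$ is constant on $\supp\nu^2$.} Otherwise, by Lemma~\ref{lem:blocks}, $z$ lies in a $(t-1)$-set $F\not\ni y$ for which $\nu^2_{F+y}$ is a box. Take a vertex of this box that is highest in one coordinate and lowest in another. No other vertex differs from it by a multiple of $\one$, so $\nu^2_F\ne0$. On the other hand, $F-z+y$ is null for $\nu^1$. Hence so is $F+y$, and so is $F$. Thus $\nu_F\ne0$, contrary to the order of $\nu$.

\emph{Step 2: the $z$-classes are the $y$-classes.} If $X-z$ were null for $\nu$, it would be null for $\nu^1$, and the observation would give $\nu^1=0$. So $b(z)=2$. Now let two support points agree on a null set $E\ni y$ with $|E|\ge2$. They lie in the same $y$-class, so they agree on $E+z$. This set is null for $\nu^1$ and for $\nu^2$, hence for $\nu$. So each $z$-class is a union of $y$-classes. There are two of each, so they coincide.

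\emph{Step 3.} Suppose a null set $E$ meets all $t$ blocks. It contains a state of $B_t$, so it is null for $\nu^1$ by Step~2. Then $E+y$ is null for $\nu^1$. But $E$ contains a transversal of $B_1,\dots,B_{t-1}$, which contradicts Lemma~\ref{lem:blocks}.
\end{proof}

We can now prove the key inequality. It involves no family of events, and we allow any $m\ge2$.

\begin{proposition}\label{prop:key}
Let $\nu$ be a switch of order $t$ on $m$ states, and let $N=2^{t-1}$. If $t=3$ and $r(\nu)=3$, then $\rho(\nu)\ge2m-4$. In all other cases,
\begin{equation}\label{eq:key}
\rho(\nu)\ge(N-2)(m-1)+\kappa(\nu)-1 .
\end{equation}
\end{proposition}

\begin{proof}
Write $P=P(\nu)$ and $r=r(\nu)$. For fixed $t$ we use induction on $m$.

\medskip\noindent\textbf{Case 1: $t=2$.}
The claim is $\rho(\nu)\ge\kappa(\nu)-1$, so we may assume $\kappa(\nu)\ge2$. The graph of null pairs is then $2$-connected and not complete. Choose a non-null pair $\{x,x'\}$ with a common neighbor $y$.

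Every $y$-class has mass zero, and so contains a negative point. Suppose each contains only one. By (N2), the positive points of a class agree with it on $\{x,y\}$ and on $\{x',y\}$. Then $\{x,x',y\}$ is null, a contradiction. Hence $r-b(y)\ge1$. The switch $\nu_{X-y}$ has order $2$, so Lemma~\ref{lem:delete}, inequality \eqref{eq:kappa} and induction give the claim.

\medskip
From now on $t\ge3$. Thus all pairs are null, $N\ge4$, and $r\ge N-1$ by Lemma~\ref{lem:count}. If $P$ is divided into $b$ groups of at least $N/2$ points each, then
\begin{equation}\label{eq:groups}
r-b\ge N-2,\quad\text{with equality only if }(r,b)=(N-1,1)\text{ or }(N,2).
\end{equation}
This is clear for $b=1$. For $b\ge2$ it follows from $r-b\ge b(N/2-1)$.

\medskip\noindent\textbf{Case 2: $m=t\ge3$.}
Here $\kappa(\nu)=0$ and all proper subsets of $X=\{1,\dots,t\}$ are null. Let $\Lambda_j=\Lambda(P|\{1,\dots,j\})$. By (N2), it contains the log-odds on $\{1,\dots,j\}$ of every support point.

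\emph{Step 1: a bound that is short by one.} For $j\ge3$, divide the support according to the coset $u_{j1}+\Lambda_{j-1}=u_{j2}+\Lambda_{j-1}$, and let $b_j$ be the number of parts. Then $\dim\Lambda_j\le\dim\Lambda_{j-1}+b_j$. Points agreeing on $X-i$ with $i\ne j$ lie in the same part, so $X-i$ is null on each part. By Lemma~\ref{lem:box}, anchored at $j$, each part has at least $N/2$ negative points. So \eqref{eq:groups} applies to $b_j$.

Let $s$ be the number of values of $u_{21}$ on the support, and let $g=\dim\Lambda_2\le s$. On each level set of $u_{21}$, the sets $X-i$ with $i\ge3$ are null. By Lemma~\ref{lem:box} in the coordinates $u_{31},\dots,u_{t1}$, each level set has at least $N/4$ negative points. So $s\le4r/N$. It follows that $r-g\ge N-4$: use $r-g\ge r(1-4/N)$ if $r\ge N$, and $s\le3$ if $r=N-1$. Therefore
\begin{equation}\label{eq:base}
\rho(\nu)\ge(r-g)+\sum_{j=3}^t(r-b_j)\ge(N-2)(t-1)-2 .
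\end{equation}
This is the required bound when $t=r=3$.

\emph{Step 2: the inequality is strict in all other cases.} Suppose that $\rho(\nu)$ equals the right side of \eqref{eq:base}. Then $r-g=N-4$ and $r-b_3=N-2$. By \eqref{eq:groups} there are two possibilities:
\[
\text{(i) } r=N,\ b_3=2,\ g=4;\qquad\text{(ii) } r=N-1,\ g=3,\ t\ge4 .
\]
In both, $s=g$. So the distinct values of $u_{21}$ are linearly independent over $\Q$.

In (i), each of the two parts for $j=3$ is a box when anchored at $3$. On a box, $u_{21}=u_{23}-u_{13}$ takes values $h,\,h+a,\,h+a',\,h+a+a'$ with $a,a'>0$. These satisfy a nontrivial rational relation, even if $a=a'$. This is a contradiction.

In (ii), let $h$ be one of the three values, and let $\mu$ be the restriction of $\nu$ to $\{u_{21}=h\}$. Choose a $\Q$-linear map $\phi:\R\to\Q$ sending $h$ to $1$ and the other two values to $0$. For any function $f$ of $u|\{3,\dots,t\}$,
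\[
\int f\,d\mu=\int f\,\phi(u_{21})\,d\nu=\int f\,\phi(u_{23})\,d\nu-\int f\,\phi(u_{13})\,d\nu=0,
\]
because $X-1$ and $X-2$ are null for $\nu$. So $\{3,\dots,t\}$ is null for $\mu$, as is each $X-i$ with $i\ge3$. Restriction to $X-2$ is injective on $\supp\mu$. Hence $\mu_{X-2}$ is a switch of order $t-1$, and $r(\mu)\ge N/2-1$ by Lemma~\ref{lem:count}. Summing over the three values gives $N-1\ge3(N/2-1)$. This is false, since $N\ge8$.

\medskip\noindent\textbf{Case 3: $m>t\ge3$.}
Call $y$ \emph{removable} if $\nu_{X-y}$ is a switch of order $t$. Every state outside a non-null $t$-set is removable.

\emph{Step 1: some removable $y$ satisfies}
\begin{equation}\label{eq:gain}
r-b(y)\ge N-2+\min\{\kappa(\nu),1\}.
\end{equation}
By \eqref{eq:class} and \eqref{eq:groups}, any removable state works if $\kappa(\nu)=0$ or $r>N$. Otherwise $\kappa(\nu)\geq1$, and $r=N$ by Lemma~\ref{lem:minimal}. Lemma~\ref{lem:two} then provides $y$ with $X-y$ non-null and $b(y)\ne2$, so \eqref{eq:gain} holds. This $y$ is removable, because a switch of order above $t$ has at least $2N-1>r$ negative points.

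\emph{Step 2: induction.} Put $Y=X-y$. By \eqref{eq:kappa}, $\kappa(\nu_Y)+\min\{\kappa(\nu),1\}\ge\kappa(\nu)$. So if \eqref{eq:key} holds for $\nu_Y$, Lemma~\ref{lem:delete} and \eqref{eq:gain} give it for $\nu$.

It remains to treat $t=3$ and $r(\nu_Y)=3$. Here induction gives $\rho(\nu_Y)\ge2m-6$. If $r=3$, we obtain $\rho(\nu)\ge2m-4$, as required. So let $r\ge4$. Lemma~\ref{lem:minimal} and \eqref{eq:kappa} give $\kappa(\nu)\le1$, and the goal is
\begin{equation}\label{eq:goal}
\rho(\nu)\ge2m-3+\kappa(\nu).
\end{equation}
If $\rho(P|Y)>\rho(\nu_Y)$, this follows from the first inequality of Lemma~\ref{lem:delete} and \eqref{eq:gain}.

\emph{Step 3: the case $\rho(P|Y)=\rho(\nu_Y)$.} Choose three points of $P$ that restrict to $P(\nu_Y)$, and let $p$ be a fourth point of $P$. Then $p$ agrees with no other point of $P$ on any pair in $Y$, since that would be an additional relation. In particular $p|Y\notin P(\nu_Y)$. So some positive point $q$ agrees with $p$ on $Y$.

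For each $x\in Y$, choose $p^x\in P$ that agrees with $q$ on $\{x,y\}$. We have $p^x\ne p$, because $q\ne p$. Also $p^x\ne p^{x'}$ for $x\ne x'$, since otherwise $p^x$ would agree with $p$ on $\{x,x'\}$. Thus the $y$-class of $q$ contains $m-1$ negative points other than $p$. The $y$-class of $p$ contains at least two negative points. Whether or not these classes coincide, $r-b(y)\ge m-1$.

Lemma~\ref{lem:delete} now gives \eqref{eq:goal}, unless $m=4$, $\kappa(\nu)=1$ and $r-b(y)=3$. In that last case $Y$ is the only non-null triple. Indeed, two non-null triples $\{x,z,z'\}$ and $\{x',z,z'\}$ would give the split $\{x,x'\},\{z\},\{z'\}$, and so $\kappa(\nu)=0$. By Lemma~\ref{lem:box}, anchored at $y$, each $y$-class therefore has at least four negative points. So $r=4$, and $\nu$ is a box in $\R^3$. Then $\dim\Lambda(P)\le6$ and $\rho(\nu)\ge12-6=6$, which is \eqref{eq:goal}.
\end{proof}

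\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement about the closure follows from Lemma~\ref{lem:cells}.

\emph{The codimension is at least $c$.} By Lemma~\ref{lem:cells}, it suffices to show that $\rho(\bu)\ge c$ for all $\bu\in Z_n$. Take $\nu$ as in Proposition~\ref{prop:switch}, so that $\rho(\bu)\ge\rho(\nu)$. If $\nu$ has order $\tau$, apply Proposition~\ref{prop:key} with $\kappa(\nu)\ge\kappa$. Its exceptional case arises only when $(\tau,\kappa)=(3,0)$, by Lemma~\ref{lem:minimal}. If the order exceeds $\tau$, the same proposition gives $\rho(\nu)\ge(2^\tau-2)(m-1)-2$. This is at least $c$, because $\kappa+1\le m-1$.

\emph{The codimension is at most $c$.} Take one of the switches of Section~\ref{sec:threshold}. Place the first agents at its negative points and leave the others free. As the parameters range over all real values, these profiles form a linear subspace, of which a dense subset lies in $Z_n$. We compute its codimension.

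For the cube, the agents are at $w+a_J$ with $|J|$ even. The linear map from $(w,a_1,\dots,a_\tau)$ to these points is injective. Indeed, on its kernel $w=0$ and each $a_i+a_j$ with $i\neq j$ is constant. This sum vanishes on a third block if $\tau\ge3$, and on an omitted state if $\tau=2$, so it is zero. The codimension is therefore
\[
2^{\tau-1}(m-1)-(m-1)-(m-\kappa)=(2^{\tau-1}-2)(m-1)+\kappa-1 .
\]
This settles the case $\kappa\ge1$.

For the folded cube, the $2^{\tau-1}-1$ negative points determine $(w,\alpha)$. The codimension is $(2^{\tau-1}-1)(m-1)-m$, which equals $c$ when $\kappa=0$ and $\tau\ge4$.

For the Pappus switch, $w$ is the average of the three negative points, so they determine $(w,\beta)$. The codimension is $3(m-1)-(m-1)-2=2m-4$.
\end{proof}

\section{Identification with a known population size}\label{sec:known}

So far the competitor of $\psi(\bu)$ could be any finitely supported distribution. An analyst who knows $n$ only needs to rule out $n$-agent competitors. Let $Z_n^\circ\subseteq Z_n$ be the set of profiles that have such a competitor. The proof of Theorem~2 in CMM treats the two notions as interchangeable. They can differ: the population in Example~\ref{ex:seven} lies in $Z_7$, while the next result shows that $Z_7^\circ$ is empty there. This does not affect their theorem, which holds under either notion.

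\begin{theorem}\label{thm:known}
If $\kappa=0$, $\tau$ is even and $n=2^{\tau-1}-1$, then $Z_n^\circ$ is empty. In every other case with $n\ge n_*$, the set $Z_n^\circ$ is nonempty, and its closure is a finite union of linear subspaces with codimension $c$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:cells} applies to $Z_n^\circ$, and its codimension is at least $c$ because $Z_n^\circ\subseteq Z_n$. The cube, the Pappus switch, and the folded cube for odd $\tau$ have masses $\pm1$. Moving the agents from the negative to the positive points therefore gives an $n$-agent competitor. The cube has codimension $c$ for all $n\ge2^{\tau-1}$ unless $(\tau,\kappa)=(3,0)$. So these three switches cover every case except the one singled out.

In that case $\tau\ge4$. Suppose $\nu=n(\psi(\bv)-\psi(\bu))$ is a switch for which all events are null. By Lemma~\ref{lem:count} its order is $\tau$. Let $T$ be a non-null $\tau$-set and $\mu=\nu_T$. The masses of $\mu$ are integers whose absolute values sum to at most $2n=2^\tau-2$. Its support contains a corner $v_\sigma$ of each of the $2^\tau-2$ nonconstant types. So these corners form the whole support, and each has mass $\pm1$.

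Let $\sigma,\sigma'$ be nonconstant types that differ only at $x$. Their common restriction to $T-x$ is nonconstant. So there is $\ell\in\R^T$ with sum zero, $\ell(x)=0$, and the signs of $\sigma$ elsewhere. A maximizer of $\ell$ over the support has a type that matches $\sigma$ on $T-x$, so it is $v_\sigma$ or $v_{\sigma'}$. The line through it parallel to $e_x$ has mass zero, and all its support points are maximizers. Hence $v_\sigma$ and $v_{\sigma'}$ have opposite masses.

Any two nonconstant types are joined by a sequence of such changes. So, up to a common sign, $\mu(\{v_\sigma\})=\prod_x\sigma_x$. Since $\tau$ is even, the sum of these products over the nonconstant types is $-2$. But $\mu$ has total mass zero, a contradiction.
\end{proof}

When $\Sigma$ consists of all proper subsets of $X$, the least $n$ with $Z_n^\circ\neq\varnothing$ is thus $2^{m-1}$ for even $m$ and $2^{m-1}-1$ for odd $m$. These are the population sizes used in Theorem~1 of CMM, so their examples are as small as possible.

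We close with reporting error. For profiles $\bu,\bv$ and nonempty $A\subseteq X$, let
\[
d_A(\bu,\bv)=\min_{\sigma}\ \max_{i}\ \max_{x,y\in A}\,\bigl|u^i_{xy}-v^{\sigma(i)}_{xy}\bigr|,
\]
where $\sigma$ ranges over permutations of the agents. Given a constant $K$, call $\bu$ \emph{$\varepsilon$-ambiguous} if some $\bv$ satisfies $d_E(\bu,\bv)\le\varepsilon$ for all $E\in\Sigma$, and yet $d_X(\bu,\bv)>K\varepsilon$.

\begin{corollary}\label{cor:noise}
There is a constant $K$, depending only on $\Sigma$ and $n$, with the following properties.
\begin{enumerate}
\item If $Z_n^\circ$ is empty, no profile is $\varepsilon$-ambiguous for any $\varepsilon>0$.
\item Suppose $Z_n^\circ$ is nonempty. Draw the priors independently from a bounded, compactly supported density on $V$ that is bounded away from zero on some nonempty open set. Then the probability of an $\varepsilon$-ambiguous profile is $\Theta(\varepsilon^c)$ as $\varepsilon\to0$.
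\end{enumerate}
\end{corollary}

\begin{proof}
Use the norm $\|\bu\|=\max_{i,x,y}|u^i_{xy}|$. For each choice of permutations $(\sigma_E)_{E\in\Sigma}$, the largest mismatch $|u^i_{xy}-v^{\sigma_E(i)}_{xy}|$, over $E$, $i$ and $x,y\in E$, is a seminorm in $(\bu,\bv)$. It is equivalent to the distance from its kernel, and there are finitely many choices. So we can fix $K$ with this property: if $d_E(\bu,\bv)\le\varepsilon$ for all events, then there are $\bu',\bv'$ with identical data and $\|\bu-\bu'\|,\|\bv-\bv'\|\le K\varepsilon/2$.

If $\bu'\notin Z_n^\circ$, then $\bv'$ is a permutation of $\bu'$, and $d_X(\bu,\bv)\le K\varepsilon$. Thus every $\varepsilon$-ambiguous profile lies within $K\varepsilon/2$ of $Z_n^\circ$. This proves the first claim, and by Theorem~\ref{thm:known} it gives the upper bound in the second.

For the lower bound, take the subspace $W$ of codimension $c$ used in the proof of Theorem~\ref{thm:known}. The competitor depends linearly on the profile in $W$. Also, $W$ is invariant under dilations and under common translations of the agents. So $W$ has a nonempty relatively open subset $U$ such that the joint density is bounded below near $U$, and each profile in $U$ is at $d_X$-distance at least some $\eta>0$ from its competitor. If $(K+1)\varepsilon<\eta$, every profile within $\varepsilon$ of $U$ is $\varepsilon$-ambiguous. These profiles have probability at least a constant multiple of $\varepsilon^c$.
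\end{proof}

\section{Conclusion}\label{sec:conclusion}

The induced graph decides whether anonymous belief data identify a typical population. The pair $(\tau,\kappa)$ decides whether they identify every population, and how rare the failures are when they do not. Until all pairs of states are covered, each additional unit of connectivity adds one to the codimension. After that, the threshold and the codimension both grow exponentially in $\tau$.

As CMM observe, priors can be read as the weights in the choice model of \citet{luce1959}, and events as menus. Our theorems then describe the recovery of a finite mixture of Luce rules from the distribution of choice probabilities on each menu. They do not address the coarser data of the mixed logit model \citep{mcfadden2000}, in which only average choice probabilities are seen.

In log-odds, our problem is one of recovering a discrete measure from projections. This subject goes back to \citet{renyi1952} and \citet{heppes1956}, who showed that $n$ points are determined by their projections along $n+1$ directions. Switches are known there as switching components. The cube construction is credited to \citet{lorentz1949}, and counting extreme points of the support is a standard source of lower bounds; see \citet{alpers2015} for both. \citet{tanguy2024} prove uniqueness for random projections. Here the projections are fixed by the events and are far from random. The gap between the two notions of identification in Section~\ref{sec:known} parallels the gap between additive sets and sets of uniqueness in \citet{fishburn1991}.

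The closest predecessor of Theorem~\ref{thm:threshold} is the theorem of \citet{kahle2010} on contingency tables. If the smallest unobserved margin involves $g$ variables, he shows that a nonzero table with vanishing observed margins has at least $2^{g-1}$ negative entries. When all events share a state, anchoring at that state turns our problem into his, and the threshold $2^{\tau-1}$ is his result. For a general family, anchoring gives only the lower bound $2^{\tau-2}$. Lemmas~\ref{lem:count} and~\ref{lem:minimal} close this gap. We know of no earlier counterpart of the general formula in Theorem~\ref{thm:main}.

With two agents and binary events, the data reveal the absolute difference between the agents' log-odds on each edge. Recovery then becomes a question about global rigidity on the line, where $2$-connectivity is the known generic criterion; see \citet{connelly2020}.

Two matters are left open. We find the dimension of the non-identified set, but we do not list all of its components. We also keep the assumption of full support, without which some updates are undefined and log-odds are unavailable.

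\end{document}
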